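\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HD}{\mathcal H^2_{0,D}(\Omega)}
\newcommand{\HN}{\mathcal H^2_{0,N}(\Omega)}

\begin{document}
\title[Steklov representation of the traces of $H^2$]{On the Steklov
representation of the trace spaces of $H^2$ on Lipschitz domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lamberti and Provenzano which describes
the traces and the normal derivatives of $H^2$ functions on a bounded Lipschitz
domain by series of biharmonic Steklov eigenfunctions. One weak compactness
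argument replaces the study of the eigenvalues as functions of the parameters,
and one application of the Hilbert--Schmidt Theorem then gives the result. Both
trace spaces and all admissible parameters are treated together.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\geq2$, be a bounded domain of class $C^{0,1}$
with outer unit normal $\nu$. A function $u\in H^2(\Omega)$ has a trace
$\gamma_0u$ and a normal derivative $\gamma_1u=\gamma_0(\nabla u)\cdot\nu$ in
$L^2(\bd)$, which together form its \emph{total trace}
$\Gamma u=(\gamma_0u,\gamma_1u)$. We are interested in the ranges of these
operators.

For domains of class $C^{2,1}$ the ranges of $\gamma_0$ and $\gamma_1$ are the
fractional spaces $H^{\frac32}(\bd)$ and $H^{\frac12}(\bd)$, see
\cite{grisvard,necas}. This description is lost when the boundary is only
Lipschitz. The survey \cite{LP2} gives an account of what is known in that case,
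including the results of O.~Besov and those of P.~Grisvard on polygons.

G.~Auchmuty \cite{auchmuty} described the traces of $H^1(\Omega)$ through the
Steklov eigenfunctions of the Laplacian; see also \cite{touhami}.
P.D.~Lamberti and L.~Provenzano carried this approach over to $H^2(\Omega)$ in
\cite{LP}, and later to $H^k(\Omega)$ in \cite{LP2}. For
$\sigma\in\big(-\frac1{N-1},1\big)$ they introduced the system
\begin{equation*}
\begin{cases}
\Delta^2u=0 & \text{in }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial\nu^2}+\sigma\Delta u
 =\lambda\frac{\partial u}{\partial\nu} & \text{on }\bd,\\
-(1-\sigma)\,{\rm div}_{\bd}(D^2u\cdot\nu)_{\bd}
 -\frac{\partial\Delta u}{\partial\nu}=\mu u & \text{on }\bd.
\end{cases}
\end{equation*}
It is called $({\rm BS}_\lambda)$ when $\lambda$ is given and $\mu$ is the
eigenvalue, and $({\rm BS}_\mu)$ when the roles are exchanged. Their main theorem
\cite[Theorem 4.1]{LP} states that $\gamma_0(H^2(\Omega))$ and
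$\gamma_1(H^2(\Omega))$ consist of the series in the eigenfunctions of
$({\rm BS}_\lambda)$ and $({\rm BS}_\mu)$, respectively, whose coefficients are
square summable with the eigenvalues as weights. Here $\mu<0$ and
$\lambda<\eta_1$, where $\eta_1$ is the first Dirichlet biharmonic Steklov
eigenvalue, see \eqref{eta}.

Much of the proof in \cite{LP} serves to show that the form of
$({\rm BS}_\lambda)$ becomes coercive after a shift of the eigenvalue. For
$0\leq\lambda<\eta_1$ this is deduced from the behavior of the first eigenvalue
$\lambda_1(\mu)$ of the other problem. One needs its variational
characterization, its continuity in $\mu$, its limit as $\mu\to0^-$, and its limit
as $\mu\to-\infty$, which is found by Vainikko's theory of compact convergence on
varying Hilbert spaces \cite[Theorems 3.3, 3.4, 3.6, 3.7 and Lemma 3.9]{LP}. Each
of the two problems is diagonalized both in $\Omega$ and on $\bd$, and the
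non-positive eigenvalues are handled separately.

In this note we prove the full theorem without these steps. We observe that the
hypotheses $\lambda<\eta_1$ and $\mu<0$ are needed for one and the same reason:
\emph{the form is positive on the kernel of the trace to be described}. From this
property coercivity follows in a few lines (Lemma \ref{shift}). Moreover, if the
eigenfunctions are normalized on the boundary from the start, a function and its
trace have the same coefficients, and the signs of the eigenvalues play no role
(Theorem \ref{expansion}).

The tools are classical, and our contribution is the shorter route. Lemma
\ref{shift} is a version of Finsler's lemma \cite{finsler} for the Legendre forms
of M.R.~Hestenes \cite{hestenes}. The use of the Hilbert--Schmidt Theorem is taken
from \cite{LP}, and formula \eqref{range} is an instance of Picard's criterion for
the range of a compact operator \cite[\S2.2]{EHN}. Forms paired with a
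non-injective trace are studied in general in \cite{AtE,AEKS}. We prove everything
that we need from these sources.

Section \ref{pre} fixes the notation and lists the textbook facts that we use.
Section \ref{problems} contains the two steps just described. In Section
\ref{traceproblem} we deduce the main result, Theorem \ref{traces}, and then apply
it to the Dirichlet problem. The appendices are complements, not used in the proof
of Theorem \ref{traces}. Appendix \ref{dense} shows that the boundary systems are
complete in $L^2(\bd)$, and Appendix \ref{other} deals with the remaining values
of the parameters.

\section{Preliminaries and notation}\label{pre}

Throughout, $\Omega$ is a bounded domain of class $C^{0,1}$,
$\sigma\in\big(-\frac1{N-1},1\big)$, and functions are real-valued. We write
$(\cdot,\cdot)_\bd$ and $\|\cdot\|_\bd$ for the scalar product and the norm of
$L^2(\bd)$. The proof of Theorem \ref{traces} uses the following standard facts,
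all of which are also used in \cite{LP}. For the first and the third see
\cite{grisvard,necas}.
\begin{enumerate}[(F1)]
\item The norm $\big(\|D^2u\|_{L^2(\Omega)}^2+\|u\|_{L^2(\Omega)}^2\big)^{1/2}$ is
equivalent to the full norm of $H^2(\Omega)$. The embedding
$H^2(\Omega)\subset L^2(\Omega)$ and the operators
$\gamma_0,\gamma_1:H^2(\Omega)\to L^2(\bd)$ are compact.
\item (Hilbert--Schmidt Theorem.) If $T$ is a compact, self-adjoint, non-negative
operator on a Hilbert space, then $(\ker T)^\perp$ has an orthogonal basis of
eigenvectors of $T$. Their eigenvalues are positive and, if infinitely many, tend
to zero.
\item If $\Omega$ is of class $C^{2,1}$, then
$\Gamma(H^2(\Omega))=H^{\frac32}(\bd)\times H^{\frac12}(\bd)$.
\end{enumerate}

As in \cite{LP}, $\HD$ and $\HN$ are the kernels of $\gamma_0$ and $\gamma_1$ in
$H^2(\Omega)$, and
\begin{gather*}
\Q_\sigma(u,\varphi)=\int_\Omega\big((1-\sigma)D^2u:D^2\varphi
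 +\sigma\Delta u\,\Delta\varphi\big)\,dx,\\
\Q_{\lambda,N}(u,\varphi)=\Q_\sigma(u,\varphi)-\lambda(\gamma_1u,\gamma_1\varphi)_\bd,
\qquad
\Q_{\mu,D}(u,\varphi)=\Q_\sigma(u,\varphi)-\mu(\gamma_0u,\gamma_0\varphi)_\bd .
\end{gather*}
From $0\leq(\Delta u)^2\leq N|D^2u|^2$ we get
$\Q_\sigma(u,u)\geq\min\{1-\sigma,1+(N-1)\sigma\}\|D^2u\|_{L^2(\Omega)}^2$, and
the constant is positive. Hence
\[
\|u\|^2:=\Q_\sigma(u,u)+\|u\|_{L^2(\Omega)}^2
\]
defines an equivalent Hilbert norm on $H^2(\Omega)$. Also, $\Q_\sigma(u,u)=0$ only
if $u$ is affine. Since $\bd$ does not lie in a hyperplane,
\begin{equation}\label{affine}
\Q_\sigma(u,u)>0\qquad\text{for all }u\in\HD\setminus\{0\}.
\end{equation}
Finally, with the convention $\inf\emptyset=+\infty$, we set
\begin{equation}\label{eta}
\eta_1=\inf\left\{\frac{\Q_\sigma(u,u)}{\|\gamma_1u\|_\bd^2}:\
u\in\HD,\ \gamma_1u\neq0\right\}.
\end{equation}

\section{A common treatment of the Steklov problems}\label{problems}

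Let $V$ be a closed subspace of $H^2(\Omega)$, let $a$ be one of the three forms
above, and let $\gamma$ be the restriction to $V$ of $\gamma_0$ or $\gamma_1$. We
look for $\kappa\in\mathbb R$ and $w\in V\setminus\{0\}$ such that
\begin{equation}\label{weak}
a(w,\varphi)=\kappa\,(\gamma w,\gamma\varphi)_\bd\qquad\text{for all }\varphi\in V,
\end{equation}
and we set
\[
W=\{w\in V:\ a(w,\varphi)=0\text{ for all }\varphi\in\ker\gamma\}.
\]
The weak formulations of the four problems in \cite{LP} are the following cases.
Only the first two enter Theorem \ref{traces}. For them, $W$ is denoted by
$H^2_{\lambda,N}(\Omega)$ and $H^2_{\mu,D}(\Omega)$, respectively.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc|cc}
 & V & a & \gamma & \text{eigenvalues} & \text{eigenfunctions}\\ \hline
({\rm BS}_\lambda),\ \lambda<\eta_1 & H^2(\Omega) & \Q_{\lambda,N} & \gamma_0
 & \mu_j(\lambda) & u_{j,\lambda}\\
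({\rm BS}_\mu),\ \mu<0 & H^2(\Omega) & \Q_{\mu,D} & \gamma_1
 & \lambda_j(\mu) & v_{j,\mu}\\
({\rm NBS}) & \HN & \Q_\sigma & \gamma_0 & \xi_j & u_j\\
({\rm DBS}) & \HD & \Q_\sigma & \gamma_1 & \eta_j & v_j
\end{array}
\]
In each case
\begin{equation}\tag{P}\label{P}
a(u,u)>0\qquad\text{for all }u\in\ker\gamma\setminus\{0\}.
\end{equation}
Indeed, if $\Gamma u=0$ this is \eqref{affine}, which settles the last two rows.
If $u\in\ker\gamma$ and $\Gamma u\neq0$, then
$a(u,u)\geq(\eta_1-\lambda)\|\gamma_1u\|_\bd^2>0$ in the first row, and
$a(u,u)\geq-\mu\|\gamma_0u\|_\bd^2>0$ in the second.

\begin{lem}\label{shift}
Assume \eqref{P}. Then there exists $b>0$ such that
\[
\langle u,\varphi\rangle:=a(u,\varphi)+b\,(\gamma u,\gamma\varphi)_\bd
\]
is a scalar product on $V$ whose norm is equivalent to $\|\cdot\|$.
\end{lem}

\begin{proof}
The form is bounded for every $b$, so only the lower bound is in question. Write
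$a(u,u)=\|u\|^2-k(u)$. Then $k(u)$ is a linear combination of
$\|u\|_{L^2(\Omega)}^2$, $\|\gamma_0u\|_\bd^2$ and $\|\gamma_1u\|_\bd^2$, so by
(F1) it is continuous along weakly convergent sequences. If the lower bound fails
for every $b=n\in\mathbb N$, there are $z_n\in V$ with
\[
\|z_n\|=1,\qquad 1-k(z_n)+n\|\gamma z_n\|_\bd^2<\frac1n .
\]
Along a subsequence, $z_n\rightharpoonup z\in V$ with $\|z\|\leq1$, and
$k(z_n)\to k(z)$. The inequality gives $\gamma z=0$ and $k(z)\geq1$. Thus
$z\neq0$ and $a(z,z)=\|z\|^2-k(z)\leq0$, which contradicts \eqref{P}.
\end{proof}

\begin{thm}\label{expansion}
Assume \eqref{P}, and endow $V$ with $\langle\cdot,\cdot\rangle$. The eigenvalues
of \eqref{weak}, counted with multiplicity, form a sequence
$-b<\kappa_1\leq\kappa_2\leq\cdots$ which is finite (possibly empty) or tends to
$+\infty$. The space $W$ has an orthogonal basis of corresponding eigenfunctions
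$w_j$ with $\|\gamma w_j\|_\bd=1$. For every such basis, the functions
$\hat w_j:=\gamma w_j$ are orthonormal in $L^2(\bd)$, and
\begin{align}
W&=\Big\{\sum_jc_jw_j:\ \sum_j(1+|\kappa_j|)c_j^2<\infty\Big\},\label{W}\\
\gamma(V)=\gamma(W)&=\Big\{\sum_jc_j\hat w_j:\
 \sum_j(1+|\kappa_j|)c_j^2<\infty\Big\}.\label{range}
\end{align}
The series converge in $H^2(\Omega)$ and in $L^2(\bd)$, respectively.
\end{thm}

\begin{proof}
We have $\langle w,\varphi\rangle=a(w,\varphi)$ whenever $\varphi\in\ker\gamma$.
Hence $W=(\ker\gamma)^\perp$, and $\gamma(V)=\gamma(W)$.

Let $\gamma^*:L^2(\bd)\to V$ be the adjoint of $\gamma$. Equation \eqref{weak} is
equivalent to
\begin{equation}\label{key}
\langle w,\varphi\rangle=(\kappa+b)(\gamma w,\gamma\varphi)_\bd
\qquad\text{for all }\varphi\in V,
\end{equation}
that is, to $w=(\kappa+b)\gamma^*\gamma w$. The operator $\gamma^*\gamma$ is
compact, self-adjoint and non-negative, and its kernel is $\ker\gamma$. So (F2)
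gives the sequence $\kappa_j$ and the basis $w_j$, which we can normalize as
stated because $\gamma$ is injective on $W$.

Taking $w=w_j$ and $\varphi=w_i$ in \eqref{key}, we see that the $\hat w_j$ are
orthonormal and that $\langle w_j,w_j\rangle=\kappa_j+b$. Thus $W$ consists of the
sums $\sum_jc_jw_j$ with $\sum_j(\kappa_j+b)c_j^2<\infty$. This is \eqref{W},
since the ratios $(\kappa_j+b)/(1+|\kappa_j|)$ are positive and, if infinitely
many, tend to $1$. Applying the continuous map $\gamma$ to \eqref{W} gives
\eqref{range}.
\end{proof}

\begin{rem}\label{rayleigh}
If $u=z+\sum_jc_jw_j$ with $z\in\ker\gamma$, then
$\|\gamma u\|_\bd^2=\sum_jc_j^2$ and $a(u,u)=a(z,z)+\sum_j\kappa_jc_j^2$. So
$\kappa_1$ is the minimum of $a(u,u)/\|\gamma u\|_\bd^2$ over $\gamma u\neq0$. In
particular the number \eqref{eta}, when finite, is the first eigenvalue of (DBS),
as in \cite{LP}, and it is positive by \eqref{affine}. The value $+\infty$ does
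occur: N.~Filonov constructed domains of class $C^1$ with $\HD=H^2_0(\Omega)$, see
\cite{costabel}. On such domains (DBS) has no eigenvalues, and our argument
applies to every $\lambda\in\mathbb R$.
\end{rem}

\section{Description of the trace spaces of $H^2(\Omega)$ via Steklov
expansions}\label{traceproblem}

For $\lambda<\eta_1$ and $\mu<0$, Theorem \ref{expansion} provides the orthonormal
systems $\hat u_{j,\lambda}=\gamma_0u_{j,\lambda}$ and
$\hat v_{j,\mu}=\gamma_1v_{j,\mu}$ in $L^2(\bd)$. The spaces introduced in
\cite{LP} are
\begin{align*}
\mathcal S^{\frac32}_\lambda(\bd)&=\Big\{f\in L^2(\bd):\
 f=\sum_jf_j\hat u_{j,\lambda},\ \ \sum_j|\mu_j(\lambda)|f_j^2<\infty\Big\},\\
\mathcal S^{\frac12}_\mu(\bd)&=\Big\{g\in L^2(\bd):\
 g=\sum_jg_j\hat v_{j,\mu},\ \ \sum_j\lambda_j(\mu)g_j^2<\infty\Big\}.
\end{align*}
Here $\lambda_j(\mu)=\Q_{\mu,D}(v_{j,\mu},v_{j,\mu})$ is positive, by
\eqref{affine} and $\mu<0$.

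\begin{thm}[Lamberti and Provenzano]\label{traces}
Let $\Omega\subset\mathbb R^N$ be a bounded domain of class $C^{0,1}$, and let
$\sigma\in\big(-\frac1{N-1},1\big)$, $\lambda<\eta_1$ and $\mu<0$. Then
\begin{align}
\gamma_0(H^2(\Omega))&=\gamma_0(H^2_{\lambda,N}(\Omega))
 =\mathcal S^{\frac32}_\lambda(\bd),\label{t0}\\
\gamma_1(H^2(\Omega))&=\gamma_1(H^2_{\mu,D}(\Omega))
 =\mathcal S^{\frac12}_\mu(\bd).\label{t1}
\end{align}
Consequently these spaces are independent of $\lambda$ and $\mu$, and may be
denoted by $\mathcal S^{\frac32}(\bd)$ and $\mathcal S^{\frac12}(\bd)$. If
$\Omega$ is of class $C^{2,1}$, then
\[
\mathcal S^{\frac32}(\bd)=H^{\frac32}(\bd),\quad
\mathcal S^{\frac12}(\bd)=H^{\frac12}(\bd),\quad
\Gamma(H^2(\Omega))=\mathcal S^{\frac32}(\bd)\times\mathcal S^{\frac12}(\bd).
\]
\end{thm}

\begin{proof}
An orthonormal series converges in $L^2(\bd)$ exactly when its coefficients are
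square summable. So \eqref{t0} and \eqref{t1} are formula \eqref{range} for
$({\rm BS}_\lambda)$ and $({\rm BS}_\mu)$. Their left-hand sides involve no
parameter. If $\Omega$ is of class $C^{2,1}$, projecting (F3) onto its two factors
gives $\gamma_0(H^2(\Omega))=H^{\frac32}(\bd)$ and
$\gamma_1(H^2(\Omega))=H^{\frac12}(\bd)$, and the last three identities follow.
\end{proof}

\begin{rem}
The norms correspond as well. Since $W=(\ker\gamma)^\perp$, the sum
$\sum_j(\kappa_j+b)c_j^2$ is the least value of $\langle u,u\rangle$ among the
$u\in V$ with $\gamma u=\sum_jc_j\hat w_j$. Hence the weighted norm in
\eqref{range} is equivalent to the quotient norm of the trace space.
\end{rem}

\begin{rem}
Fact (F3) is needed only for the comparison with the spaces defined by charts. The
product formula can be obtained directly by a dilation in the normal variable, as
in the extension method of \cite{hestenes2}. If $\Omega$ is of class $C^{2,1}$ and
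$\delta$ is small, then $(y,t)\mapsto y-t\nu(y)$ is a $C^{1,1}$ diffeomorphism of
$\bd\times[0,3\delta]$ onto a neighborhood of $\bd$ in $\overline\Omega$, and such
maps preserve $H^2$. Choose $\chi\in C_c^\infty(-\delta,\delta)$ with $\chi(0)=1$,
and set
\[
Ru(y-t\nu(y))=\chi(t)\big[u(y-2t\nu(y))-u(y-t\nu(y))\big]
\quad\text{for }0<t<\delta,
\]
with $Ru=0$ in the rest of $\Omega$. Then $R$ is bounded on $H^2(\Omega)$, and
$\Gamma Ru=(0,\gamma_1u)$ for smooth $u$, hence for all $u$ by density. Therefore
$\Gamma(u+R(v-u))=(\gamma_0u,\gamma_1v)$ for all $u,v\in H^2(\Omega)$.
\end{rem}

\subsection{The total trace and the Dirichlet problem}

On a Lipschitz domain the product formula may fail \cite[Counterexample 4.3]{LP}.
Its substitute \cite[Theorem 4.4 and Corollary 4.5]{LP} now follows by the
argument given there, which we include. Formula \eqref{range} for (NBS) and (DBS)
reads
\begin{align*}
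\mathscr S^{\frac32}(\bd)&:=\gamma_0(\HN)
 =\Big\{\sum_jc_j\hat u_j:\ \sum_j(1+\xi_j)c_j^2<\infty\Big\},\\
\mathscr S^{\frac12}(\bd)&:=\gamma_1(\HD)
 =\Big\{\sum_jd_j\hat v_j:\ \sum_j(1+\eta_j)d_j^2<\infty\Big\},
\end{align*}
where $\hat u_j=\gamma_0u_j$ and $\hat v_j=\gamma_1v_j$.

\begin{cor}
Let $f=\sum_jf_j\hat u_{j,\lambda}\in\mathcal S^{\frac32}(\bd)$ and
$g=\sum_jg_j\hat v_{j,\mu}\in\mathcal S^{\frac12}(\bd)$. Set
$u_\lambda=\sum_jf_ju_{j,\lambda}$ and $v_\mu=\sum_jg_jv_{j,\mu}$. Then
\[
(f,g)\in\Gamma(H^2(\Omega))
\iff g-\gamma_1u_\lambda\in\mathscr S^{\frac12}(\bd)
\iff f-\gamma_0v_\mu\in\mathscr S^{\frac32}(\bd).
\]
In this case exactly one $u\in H^2(\Omega)$ satisfies $\Delta^2u=0$ and
$\Gamma u=(f,g)$, namely
\begin{equation}\label{solution}
u=u_\lambda+\sum_j(g-\gamma_1u_\lambda,\hat v_j)_\bd\,v_j
 =v_\mu+\sum_j(f-\gamma_0v_\mu,\hat u_j)_\bd\,u_j .
\end{equation}
\end{cor}

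\begin{proof}
The functions with trace $f$ form the set $u_\lambda+\HD$, and those with normal
derivative $g$ form the set $v_\mu+\HN$. This gives the equivalences. By
\eqref{W} and \eqref{range}, both expressions in \eqref{solution} converge in
$H^2(\Omega)$ and have total trace $(f,g)$. They are biharmonic, because in all
four problems $\int_\Omega w\Delta^2\varphi\,dx=a(w,\varphi)=0$ for $w\in W$ and
$\varphi\in C_c^\infty(\Omega)$. Finally, $\ker\Gamma=H^2_0(\Omega)$ on a Lipschitz
domain \cite[Ch.~2, Theorem 4.12]{necas}. So the difference $z$ of two solutions
satisfies $\Q_\sigma(z,z)=0$, and $z=0$ by \eqref{affine}.
\end{proof}

\appendix

\section{Completeness of the boundary systems}\label{dense}

By \eqref{range}, the $\hat w_j$ form an orthonormal basis of the closure of
$\gamma(V)$. The next lemma therefore shows that $\{\hat u_{j,\lambda}\}$ and
$\{\hat v_{j,\mu}\}$ are orthonormal bases of the whole of $L^2(\bd)$, as stated
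in \cite{LP}. In particular, both systems are infinite. By Remark \ref{rayleigh},
the same can fail for $\{\hat v_j\}$.

\begin{lem}
The spaces $\gamma_0(H^2(\Omega))$ and $\gamma_1(H^2(\Omega))$ are dense in
$L^2(\bd)$.
\end{lem}

\begin{proof}
If $g\in L^2(\bd)$ is orthogonal to $\gamma_0(H^2(\Omega))$, then the finite
measure $g\,dS$ annihilates $C_c^\infty(\mathbb R^N)$, so $g=0$.

Let now $g$ be orthogonal to $\gamma_1(H^2(\Omega))$. After a rotation, any
boundary point has an open neighborhood $U$ in which $\Omega$ is given by
$x_N<h(x')$, with $h$ Lipschitz on $\mathbb R^{N-1}$. There
$\nu=(-\nabla h,1)/J$, where $J=(1+|\nabla h|^2)^{1/2}$. Let $h_n$ be
mollifications of $h$, let $\psi\in C_c^\infty(U)$, and set
$\varphi_n(x)=\psi(x)(x_N-h_n(x'))$. Then
\[
\gamma_1\varphi_n=(h-h_n)\frac{\partial\psi}{\partial\nu}
 +\psi\,\frac{1+\nabla h\cdot\nabla h_n}{J}\longrightarrow\psi J
\]
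boundedly and almost everywhere on $\bd\cap U$. Hence
$\int_{\bd\cap U}gJ\psi\,dS=0$ for all such $\psi$, and $g=0$ on $\bd\cap U$.
\end{proof}

\section{The problems $({\rm BS}_\lambda)$ and $({\rm BS}_\mu)$ for arbitrary
parameters}\label{other}

Theorem \ref{expansion} also determines for which $\lambda\geq\eta_1$ and
$\mu\geq0$ the representation survives; compare \cite[Appendix C]{LP}. We use a
splitting which is familiar for the Dirichlet-to-Neumann operator \cite{AEKS,AM}.
In the setting of \eqref{weak}, without assuming \eqref{P}, let $K=\ker\gamma$ and
$Z=K\cap W$.

\begin{thm}
We have $\gamma(V)=\gamma(W)$ if and only if $a(z,\varphi)=0$ for all $z\in Z$ and
$\varphi\in V$. In this case there are solutions $(\kappa_j,w_j)$ of \eqref{weak},
with $\hat w_j=\gamma w_j$ orthonormal, for which \eqref{range} holds.
\end{thm}

\begin{proof}
The identity $\gamma(V)=\gamma(W)$ means that $V=K+W$. Since $Z$ is $a$-orthogonal
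to both $K$ and $W$, the condition is necessary.

Assume the condition, and let $u\in V$. On $(K,\|\cdot\|)$ the form $a$ is
represented by a self-adjoint compact perturbation of the identity, whose kernel
is $Z$. As $a(u,\cdot)$ vanishes on $Z$, the Fredholm alternative gives $v\in K$
with $a(v,\cdot)=a(u,\cdot)$ on $K$, that is, $u-v\in W$. Hence $V=K\oplus W'$,
where $W'$ is the orthogonal complement of $Z$ in $(W,\|\cdot\|)$.

On $W'$ the map $\gamma$ is injective, so \eqref{P} holds trivially with $W'$ in
place of $V$. Theorem \ref{expansion} then represents $\gamma(W')=\gamma(V)$. Its
eigenfunctions satisfy \eqref{weak} for $\varphi\in W'$, and also for
$\varphi\in K$, since then both sides vanish.
\end{proof}

For $({\rm BS}_\lambda)$ we have $Z=\{0\}$ unless $\lambda$ is an eigenvalue of
(DBS). For $({\rm BS}_\mu)$ we have $Z=\{0\}$ unless $\mu$ is an eigenvalue of
(NBS). Thus \eqref{t0} holds for every real $\lambda\notin\{\eta_j\}_j$, and
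\eqref{t1} holds for every real $\mu\notin\{\xi_j\}_j$.

\end{document}
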